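\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\cp}{\operatorname{cp}}

\title{A short proof of Ning's theorem\\ on clique partitions and clique covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ning proved that the largest difference between the clique partition number and the clique covering number of an $n$-vertex graph is $\lfloor n^2/4\rfloor-\Theta(n^{4/3})$. We give a short proof that relies on no other theorem. The upper bound follows from two greedy counts that compare these parameters with the number of edges.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with $e(G)$ edges. Write $\cc(G)$ for the least number of cliques that cover its edges, and $\cp(G)$ for the least number of cliques that partition its edges. Thus $\cc(G)\le\cp(G)\le e(G)$. Put
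\[
 \sigma_n=\max_{|V(G)|=n}\bigl(\cp(G)-\cc(G)\bigr).
\]

\paragraph{Previous results.}
Erd\H{o}s, Goodman and P\'osa \cite{EGP} proved that $\cp(G)\le\lfloor n^2/4\rfloor$ for every $n$-vertex graph. Caccetta, Erd\H{o}s, Ordman and Pullman \cite{CEOP} showed that $\sigma_n\ge n^2/4-O(n^{3/2})$. Erd\H{o}s, Faudree and Ordman asked whether $\sigma_n=n^2/4+O(n)$; see \cite[Problem~66]{ChungProblems}. Ning \cite{Ning} answered this in the negative by proving that there are constants $C_1,C_2>0$ with
\[
 \lfloor n^2/4\rfloor-C_1n^{4/3}\le\sigma_n\le\lfloor n^2/4\rfloor-C_2n^{4/3}
\]
for all sufficiently large $n$.

To our knowledge, Ning's is the only previous proof. For the upper bound, he finds a dense triangle-free subgraph using the weighted clique partition theorem of Gy\H{o}ri and Kostochka \cite{GK}, Chung \cite{Chung} and Kahn \cite{Kahn}. A stability version of Mantel's theorem gives a nearly balanced cut, which he transfers to $G$. He then bounds the number of edges inside the two sides, from below by the Caro--Wei theorem and from above by a triangle packing built with Vizing's theorem. His lower bound uses an inequality of Erd\H{o}s, Faudree and Ordman \cite{EFO}.

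\paragraph{What is new.}
We prove Ning's theorem from first principles, in the following explicit form.

\begin{theorem}\label{thm:main}
For every $n\ge2$,
\[
 \left\lfloor\frac{n^2}{4}\right\rfloor-2n^{4/3}
 \;\le\;\sigma_n\;\le\;
 \left\lfloor\frac{n^2}{4}\right\rfloor-\frac{n^{4/3}}{80}+\frac n2 .
\]
\end{theorem}

So one may take $C_1=2$ and any $C_2<1/80$. The constant $C_2$ obtained in \cite{Ning} is below $10^{-4}$.

Our contribution is the proof of the upper bound. We consider $e(G)-\cp(G)$, the number of cliques that an optimal partition saves over the partition into single edges. Lemma~\ref{lem:small} says that this saving is small if $\cp(G)$ is close to $n^2/4$. Lemma~\ref{lem:large} says that it is large if $G$ is dense and $\cc(G)$ is small. Substituting one inequality into the other finishes the proof. No cut or stability argument is needed, and none of the theorems listed above is used.

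The lower bound uses Ning's construction, with a direct verification. Section~\ref{sec:extra}, which is not needed for Theorem~\ref{thm:main}, records what the same inequalities give for other values of $\cc(G)$.

\section{The upper bound}

\begin{lemma}\label{lem:small}
Every graph $G$ on $n\ge 1$ vertices satisfies
\[
 9\cp(G)+e(G)\le\frac{5n(n+1)}2 .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $v$ be a vertex of minimum degree $d$. Sort the neighbours of $v$ into classes, one vertex at a time: add the vertex to an existing class if the result is a clique with at most three vertices, and start a new class if there is no such class. Suppose that we end with $a$, $b$ and $c$ classes of sizes $1$, $2$ and $3$. Then
\[
 a+2b+3c=d\qquad\text{and}\qquad a+b\le n-d .
\]
To see the inequality, assume $a+b>0$. Among the $a+b$ classes of final size at most two, take the one started last, and let $u$ be its first vertex. When $u$ was placed, each of the other $a+b-1$ such classes existed and had room, so each contains a non-neighbour of $u$. Hence $d\le\deg(u)\le(n-1)-(a+b-1)$, as claimed. Adding the two relations gives
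\[
 2a+3b+3c\le n .
\]

Now add $v$ to every class. This gives $a+b+c$ edge-disjoint cliques. They have $a+3b+6c$ edges in total, including every edge at $v$. Delete these edges and the vertex $v$ to get a graph $G'$. Then $\cp(G)\le\cp(G')+a+b+c$, so by induction
\[
 9\cp(G)+e(G)\le 9\cp(G')+e(G')+(10a+12b+15c)
 \le\frac{5(n-1)n}{2}+5n=\frac{5n(n+1)}2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
For every graph $G$ on $n\ge1$ vertices and every integer $k\ge0$,
\[
 e(G)-\cp(G)\ge\frac{k}{2n}\bigl(e(G)-k^2\cc(G)\bigr).
\]
\end{lemma}

\begin{proof}
Take a maximal family of vertex-disjoint cliques with $k+2$ vertices each, and let $U$ be the union of their vertex sets. These cliques and the remaining single edges form a clique partition of $G$, so
\[
 e(G)-\cp(G)\ge\frac{|U|}{k+2}\left(\binom{k+2}{2}-1\right)
 =\frac{|U|}{k+2}\cdot\frac{k(k+3)}2\ge\frac k2\,|U| .
\]
By maximality, every clique of $G$ has at most $k+1$ vertices outside $U$, and so covers at most $\binom{k+1}2\le k^2$ edges of $G-U$. Thus $G-U$ has at most $k^2\cc(G)$ edges. At most $n|U|$ edges meet $U$. Therefore $n|U|\ge e(G)-k^2\cc(G)$, and the lemma follows.
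\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices. Lemma~\ref{lem:small} can be written as
\[
 \cp(G)+\frac{e(G)-\cp(G)}{10}\le\frac{n(n+1)}4 .
\]
Substitute Lemma~\ref{lem:large} and then use $e(G)\ge\cp(G)$. For every integer $k\ge0$ we obtain
\begin{equation}\label{eq:key}
 \cp(G)+\frac{k}{20n}\bigl(\cp(G)-k^2\cc(G)\bigr)\le\frac{n(n+1)}4 .
\end{equation}
Take $k=\lceil n^{1/3}\rceil$ and put $\varepsilon=n^{-2/3}/20$. Then $k/(20n)\ge\varepsilon$ and $k^3/(20n)\le 8/20<1+\varepsilon$. So the left side of \eqref{eq:key} is at least $(1+\varepsilon)(\cp(G)-\cc(G))$, and
\[
 \cp(G)-\cc(G)\le\frac{n(n+1)}{4(1+\varepsilon)}
 \le\frac{n^2}4(1-\varepsilon+\varepsilon^2)+\frac n4
 =\frac{n^2}{4}-\frac{n^{4/3}}{80}+\frac{n^{2/3}}{1600}+\frac n4 .
\]
The stated bound follows, since $n^2/4\le\lfloor n^2/4\rfloor+1/4$ and $1/4+n^{2/3}/1600\le n/4$ for $n\ge2$.
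\end{proof}

\paragraph{Origins of Lemma~\ref{lem:small}.}
Deleting a vertex of minimum degree together with cliques through it is the classical induction of \cite{EGP}. Our count is modelled on the theorem of \cite{GK,Chung,Kahn} that some clique partition has total order at most $n^2/2$. Indeed, with no limit on the class sizes, the same count gives that theorem up to an additive $n/2$. Limiting the classes to three vertices lets us control the number of edges as well.

For large $n$, a stronger inequality than Lemma~\ref{lem:small} follows from known results. Blumenthal et al.\ \cite{BLPPPV}, building on the flag algebra proof by Kr\'al' et al.\ \cite{KLMP} of a conjecture of Gy\H{o}ri and Tuza, showed that there is a partition into edges and triangles of total order at most $n^2/2+1$. This implies $3\cp(G)+e(G)\le n^2+2$. The elementary Lemma~\ref{lem:small} lets us avoid this much harder result.

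\section{The lower bound}

The graph below is Ning's \cite{Ning}, with unequal blocks allowed. The weighting argument proves a weak form of \cite[Lemma~4]{EFO}, which is all that is needed.

\begin{lemma}\label{lem:construction}
For all integers $n\ge2$ and $h\ge1$, there is an $n$-vertex graph $G$ with
\[
 \cc(G)\le h^2\qquad\text{and}\qquad
 \cp(G)\ge\left\lfloor\frac{n^2}4\right\rfloor-\frac{n^2}{2h}.
\]
\end{lemma}

\begin{proof}
Start with the complete bipartite graph with sides $A$ and $B$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Split each side into at most $h$ blocks of size at most $\lceil n/(2h)\rceil$, and add all edges inside each block. The unions of a block of $A$ with a block of $B$ are cliques and cover every edge, so $\cc(G)\le h^2$.

Give each edge between $A$ and $B$ weight $1$, and each added edge weight $-2$. Every vertex lies in at most $n/(2h)$ added edges, so the total weight is at least $\lfloor n^2/4\rfloor-n^2/(2h)$. A clique with $x$ vertices in $A$ and $y$ vertices in $B$ has weight
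\[
 xy-x(x-1)-y(y-1)=1-\frac{(x-y)^2+(x-1)^2+(y-1)^2}{2}\le1 .
\]
Hence the number of cliques in any clique partition is at least the total weight.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:construction} with $h=\lceil n^{2/3}/2\rceil$. Since $n^{2/3}/2\le h\le n^{2/3}$, both $h^2$ and $n^2/(2h)$ are at most $n^{4/3}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Other values of the covering number}\label{sec:extra}

Let $f(n,t)$ be the largest value of $\cp(G)$ over all $n$-vertex graphs with $\cc(G)\le t$.

\begin{corollary}
For all $n\ge2$ and $t\ge1$,
\[
 \left\lfloor\frac{n^2}4\right\rfloor-\frac{n^2}{\sqrt t}
 \;\le\; f(n,t)\;\le\;
 \frac{n^2}4-\frac{n^2}{1280\sqrt t}+\frac n2 .
\]
In particular, $f(n,t)=n^2/4-\Theta(n^2/\sqrt t)$ uniformly for $1\le t\le(n/1280)^2$.
\end{corollary}

\begin{proof}
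For the lower bound, take $h=\lfloor\sqrt t\rfloor\ge\sqrt t/2$ in Lemma~\ref{lem:construction}.

For the upper bound, let $\cc(G)\le t$. We may assume that $\cp(G)\ge n^2/8$, as otherwise the bound is immediate. Take $k=\lfloor n/(4\sqrt t)\rfloor$, so that $\cp(G)-k^2\cc(G)\ge n^2/16$. Then \eqref{eq:key} gives
\[
 \cp(G)\le\frac{n(n+1)}4-\frac{kn}{320}
 \le\frac{n^2}4-\frac{n^2}{1280\sqrt t}+\frac n4+\frac n{320}.\qedhere
\]
\end{proof}

For $t\ge n^{4/3}$, this order of magnitude can also be read off from Ning's lemmas. The corollary explains the exponent in Theorem~\ref{thm:main}: the quantity $t+n^2/\sqrt t$ is smallest when $t$ has order $n^{4/3}$.

\end{document}
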